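\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bare simulation for all $\varphi$-divergences:\\ the exact range of the method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bare-simulation method of Broniatowski and Stummer obtains the constrained minimum of a $\varphi$-divergence as the decay rate of the probability that a randomly weighted empirical vector hits the constraint set. It requires the generator $\varphi$ to be a Cram\'er transform and the constraint set to be regular. We remove both requirements by means of explicit weights and a slightly modified counting event. We then determine exactly when the unmodified limit relation can hold. Weights with arbitrary dependence can produce $D_\varphi$ in dimension $K$ at speed $cn$ if and only if the Hankel matrix of order $K+1$ formed from the derivatives of $\exp(c\varphi^*)$ is positive semidefinite. Every speed larger than linear works for every generator. Under a sum constraint we recover the exact minimum and classify the schemes which work in all dimensions. Dimension-free error bounds and several solved cases are included.
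\end{abstract}

\begin{IEEEkeywords}
$\varphi$-divergences, bare simulation, large deviations, exchangeable bootstrap, Hankel matrices, power divergences, total variation.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{his} paper determines which divergences can be minimized by counting how often a randomly weighted empirical vector falls into a constraint set. The method is the \emph{bare simulation} (BS) of Broniatowski and Stummer \cite{BS1}. One splits $\{1,\dots,n\}$ into $K$ blocks whose proportions approach a probability vector $\bP$, draws i.i.d.\ weights, and collects the block sums, divided by $n$, in a vector $\bxi_n$. The main theorem of that paper \cite[Thm.~8]{BS1} states that
\begin{equation}\label{eq:BS}
-\lim_{n\to\infty}\frac1n\log\Pi[\bxi_n\in\Omega]=\inf_{\bQ\in\Omega}D_\varphi(\bQ,\bP).
\end{equation}
It assumes that $cl(\Omega)=cl(int(\Omega))\neq\emptyset$, and that $\varphi$ is \emph{representable}, i.e.\ the Fenchel--Legendre transform of the cumulant generating function of the weights. For subsets of the probability simplex the weights are normalized, and the limit becomes $\inf_{m\ne0}\inf_{\bQ\in\Omega}D_\varphi(m\bQ,\bP)$ \cite[Thm.~12]{BS1}. This is converted there into the desired minimum for power divergences, and into bounds otherwise.

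Let us review the closest work. The method originates in \cite{Bro17}, and representability is studied further in \cite{BS3}. The sequel \cite{BS2} reaches arbitrary $\varphi$-divergences by replacing the hitting probability with an expectation $\E[f_n(\bxi_n)\mathbf 1_\Omega(\bxi_n)]$; its ``narrow-sense'' results, which use hitting probabilities, still assume representability. Large deviations for weighted empirical measures are treated in \cite{BB,Naj}. Trashorras and Wintenberger \cite{TW} compute the rate at speed $n$ for exchangeable nonnegative weights whose own empirical law obeys a large deviation principle. Those results lead from the weights to the rate. We solve the inverse problem, with no assumption on moments or on the empirical law of the weights. As in \cite{BS1}, the weights may not depend on $\bP$ or $\Omega$; otherwise one could simply sample from the density proportional to $e^{-nD_\varphi(\cdot,\bP)}$.

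Our goals are:
\begin{itemize}
\item to obtain the minimum from a hitting probability at speed $n$, for \emph{every} generator and \emph{every} constraint set (Theorem~\ref{th:all});
\item to give, for each dimension and each speed, a \emph{necessary and sufficient} condition for the existence of weights satisfying the analogue of \eqref{eq:BS} (Theorem~\ref{th:main});
\item to eliminate the infimum over $m$ on the simplex, and to classify the normalized schemes which work in all dimensions (Theorem~\ref{th:simplex});
\item to bound the error for finite $n$, with no explicit dependence on $K$ (Theorem~\ref{th:error}).
\end{itemize}
Section~\ref{s:dist} fixes the framework, and Sections~\ref{s:all} to~\ref{s:error} state these results. The weights are constructed in Section~\ref{s:weights}, and Section~\ref{s:cases} contains solved cases. The proofs are in the appendices.

\section{Directed distances and weight schemes}\label{s:dist}

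A \emph{generator} is a lower semicontinuous convex function $\varphi:\R\to[0,\infty]$ which vanishes exactly at $1$ and is finite near $1$. This includes all generators of \cite{BS1}, and also $|t-1|$. We write
\[
]a,b[\,:=int(dom\,\varphi),\qquad \psi:=\varphi^*,\qquad J:=\,]\lambda_-,\lambda_+[\,:=int(dom\,\psi).
\]
Then $0\in J$, $\psi(0)=0$, $\psi'(0)=1$, $\psi(z)\ge z$ and $\varphi(t)=\sup_{z\in J}(zt-\psi(z))$. Recall that a lower semicontinuous convex function on $\R$ is continuous on the closure of its domain, the value $\infty$ being allowed.

For $K\ge2$, let $\mathbb H^K:=\{\bQ\in\R^K:\sum_kq_k=1\}$, let $\mathbb S^K\subset\mathbb H^K$ be the probability simplex, and let $\|\cdot\|$ be the maximum norm. For $\bP\in\mathbb S^K$ with positive entries put
\[
D_\varphi(\bQ,\bP):=\sum_{k=1}^Kp_k\,\varphi\Big(\frac{q_k}{p_k}\Big),\qquad D(\Omega):=\inf_{\bQ\in\Omega}D_\varphi(\bQ,\bP).
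\]
Vectors $\bP$ of any other total mass reduce to this case by homogeneity. The level sets of $D_\varphi(\cdot,\bP)$ are compact, so $D(F_j)\uparrow D(\bigcap_jF_j)$ for decreasing closed sets $F_j$.

\begin{definition}\label{def:real}
(a) A \emph{labelling in dimension $K$} is a sequence of partitions of $\{1,\dots,n\}$ into blocks $I_1^{(n)},\dots,I_K^{(n)}$ of sizes $n_k$ such that $\bP_n:=(n_k/n)_k$ converges to some $\bP\in\mathbb S^K$ with positive entries.

(b) A \emph{weight scheme} is a sequence of random vectors $(W_{n,1},\dots,W_{n,n})$ with arbitrary laws. Given a labelling, put
\[
\bxi_n:=\Big(\frac1n\sum_{i\in I_1^{(n)}}W_{n,i},\ \dots,\ \frac1n\sum_{i\in I_K^{(n)}}W_{n,i}\Big).
\]

(c) The scheme \emph{realizes $\varphi$ in dimension $K$ at speed $s_n\to\infty$} if, for every labelling in dimension $K$,
\begin{align}
\liminf_n s_n^{-1}\log\Pi[\bxi_n\in O]&\ge-D(O)&&\text{for all open }O\subset\R^K,\tag{L}\\
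\limsup_n s_n^{-1}\log\Pi[\bxi_n\in F]&\le-D(F)&&\text{for all closed }F\subset\R^K.\tag{U}
\end{align}
``Dimension $\infty$'' means that one scheme does this in all finite dimensions.
\end{definition}

\begin{remark}\label{rem:reg}
(a) Labellings cover the deterministic blocks of \cite{BS1}. They also cover the statistical setting, where $I_k^{(n)}$ lists the observations in category $k$ and one conditions on the data. For exchangeable weights only the block sizes matter.

(b) Call a Borel set a \emph{continuity set} if $D(int\,\Omega)=D(cl\,\Omega)$. Then (L) and (U) together are equivalent to
\begin{equation}\label{eq:lim}
-\lim_n s_n^{-1}\log\Pi[\bxi_n\in\Omega]=D(\Omega)\quad\text{for all continuity sets }\Omega .
\end{equation}
To deduce (L) and (U), apply \eqref{eq:lim} to the open $\delta$-neighbourhoods of points and of closed sets. By monotonicity these are continuity sets for all but countably many $\delta$.

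(c) Let $\mathcal R$ be the closure of $\prod_k\,]ap_k,bp_k[$. Intersecting $\Omega$ with $\mathcal R$ does not change $D(\Omega)$, and every Borel set $\Omega\subset\mathcal R$ with $cl(\Omega)=cl(int(\Omega))$ is a continuity set. Some such proviso is needed in \eqref{eq:BS}. For the Kullback--Leibler divergence, the set $\{q_1<0\}\cup\{(0,\sqrt2)\}\subset\R^2$ is regular and has a finite infimum, but Poisson weights never hit it.
\end{remark}

\section{BS-minimizability without representability or regularity}\label{s:all}

For $r\ge1$ let $\zeta_r$ be the law on $\R$ with density proportional to $e^{-r\varphi}$. For $n\ge4$ take $r:=\lfloor\sqrt n\rfloor$. Let $Y\sim\zeta_r$, and let $B$ be independent of $Y$ with
\[
\Pi[B=0]=\tfrac1n,\qquad \Pi[B=r-1]=(1-\tfrac1n)\tfrac1r,\qquad\Pi[B=-1]=(1-\tfrac1n)(1-\tfrac1r).
\]

\begin{theorem}\label{th:all}
Let $\varphi$ be any generator, and let $W_{n,1},\dots,W_{n,n}$ be i.i.d.\ copies of $n^2B+rY\mathbf 1_{\{B=r-1\}}$. For every labelling in every dimension the following holds.

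(a) Let $\eps_n\to0$ with $n^{-1/2}+\|\bP_n-\bP\|=o(\eps_n)$. For \emph{every} set $\Omega\subset\R^K$,
\[
-\lim_{n\to\infty}\frac1n\log\Pi\big[\,\mathrm{dist}(\bxi_n,\Omega)\le\eps_n,\ \|\bxi_n\|\le\sqrt n\,\big]=D(cl\,\Omega).
\]
The right-hand side equals $D(\Omega)$ if $\Omega$ is closed or contained in $\mathcal R$.

(b) The relation \eqref{eq:BS} holds as it stands for every bounded continuity set $\Omega$.
\end{theorem}

The proof is in Appendix~A. Part (a) covers subsets of the simplex, parametric models and finite sets. The choice $\eps_n=n^{-1/4}$ works for the deterministic blocks of \cite{BS1}, and almost surely for i.i.d.\ data. The role of the term $n^2B$ is to send $\bxi_n$ far away unless every block receives its proportional share of the variables $Y$.

Two features of the theorem are unavoidable. The law of the weights must depend on $n$, because by Cram\'er's theorem \cite[Thm.~2.2.3]{DZ} a fixed law produces its own Cram\'er transform. And (b) cannot in general hold for unbounded sets, whatever the weights, as we show next.

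\section{The admissible speeds in each dimension}\label{s:main}

For a positive measure $\mu$ on $\R$ write $L_\mu(z):=\int e^{zx}\mu(dx)$.

\begin{definition}
(a) A continuous function $M$ on $J$ is \emph{$K$-positive} if $R(\frac{d}{dz})M\ge0$, in the sense of distributions, for every polynomial $R\ge0$ of degree at most $2K$. For $M\in C^{2K}$ this means that
\[
\big(M^{(i+j)}(z)\big)_{0\le i,j\le K}\quad\text{is positive semidefinite for all }z\in J .
\]
We call $M$ \emph{$\infty$-positive} if $M=L_\mu$ on $J$ for some $\mu$.

(b) For $K\in\{2,3,\dots,\infty\}$, the set $\cJ_K(\varphi)\subset[0,\infty]$ consists of
\begin{itemize}
\item all $c\in\,]0,\infty[$ such that $e^{c\psi}$ is $K$-positive;
\item the point $0$, provided that $e^{c\psi}$ is $K$-positive for every $c>0$;
\item the point $\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:main}
Let $\varphi$ be any generator, $K\in\{2,3,\dots,\infty\}$, $s_n\to\infty$ and $s_n/n\to c\in[0,\infty]$. Some weight scheme realizes $\varphi$ in dimension $K$ at speed $s_n$ \emph{if and only if}
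\[
c\in\cJ_K(\varphi).
\]
In that case the weights can be chosen exchangeable, and nonnegative if $a\ge0$. If $K=\infty$ or $c=\infty$, they can be chosen i.i.d.\ for each $n$.
\end{theorem}

Sufficiency is proved in Appendix~C and necessity in Appendix~D. If $s_n/n$ does not converge, the necessity proof applies to each of its limit points.

\begin{remark}
(a) For $K=\infty$ there are three regimes. Speeds $s_n\gg n$ work for all generators. Speed $cn$ works exactly when $c\psi$ agrees on $J$ with a cumulant generating function. Speeds $s_n\ll n$ work exactly when $\psi$ agrees on $J$ with that of an infinitely divisible law. Thus $\cJ_\infty$ is a version of the set of convolution powers of a dispersion model \cite{Jor}.

(b) The condition $1\in\cJ_\infty(\varphi)$ is strictly weaker than representability, since $L_\mu$ may stay finite beyond $J$; see Case~2 below. Apart from this, dependence among the weights gains nothing for $K=\infty$. In a fixed dimension the admissible class is larger; see Case~3.

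(c) Necessity uses that the scheme is exchangeable or, more generally, works for all labellings. For one fixed data sequence, one could discard all but the first $o(n)$ observations and apply the case $c=\infty$ to those kept.
\end{remark}

\section{Simplex cases}\label{s:simplex}

We say that a scheme realizes $\varphi$ \emph{with unit mass} if $\sum_iW_{n,i}=n$ and if, in every finite dimension, (L) and (U) hold for the relatively open and closed subsets of $\mathbb H^K$. Then \eqref{eq:lim} holds for all Borel sets $\Omega\subset\mathbb S^K\cap\mathcal R$ which are regular in the relative topology, with no infimum over $m$.

\begin{theorem}\label{th:simplex}
Let $\varphi$ be any generator, $s_n\to\infty$ and $s_n/n\to c$. Some scheme realizes $\varphi$ with unit mass at speed $s_n$ if and only if $c\in\cJ_\infty(\varphi)$. In that case the weights can be chosen exchangeable, and nonnegative if $a\ge0$.
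\end{theorem}

Nonnegative weights make $\bxi_n$ a probability vector. Hence such weights produce $D_\varphi$ on all simplices if and only if $c\in\cJ_\infty(\varphi^+)$, where $\varphi^+:=\varphi$ on $[0,\infty[$ and $\varphi^+:=\infty$ elsewhere.

In \cite{BS1} the limit may also be a transform $g(D(\Omega))$, for instance $g(x)=1-e^{-x}$ for normalized Poisson weights. This freedom only rescales the speed.

\begin{proposition}\label{pr:g}
Let $g$ be nondecreasing on $[0,\infty]$ with $g(0)=0$ and $g(x)/x\to\kappa\in\,]0,\infty[$ as $x\downarrow0$, and let $s_n/n\to c$. Suppose that a scheme satisfies (U), and (L) whenever $D(O)<\infty$, with $g(D(\cdot))$ in place of $D(\cdot)$. If this holds in all dimensions, on $\R^K$ or with unit mass, then $\kappa c\in\cJ_\infty(\varphi)$.
\end{proposition}

Both results are proved in Appendices~C and~D.

\section{Dimension-free error bounds}\label{s:error}

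For superlinear speeds the limit relation can be made quantitative. Take either $\mathcal E=\R^n$ and $\mathcal M=\R^K$, or $\mathcal E=\{w\in\R^n:\sum_iw_i=n\}$ and $\mathcal M=\mathbb H^K$.

\begin{theorem}\label{th:error}
Let $r>1$, and let the weight vector have density proportional to $\exp(-r\sum_i\varphi(w_i))$ on $\mathcal E$. Fix any partition of $\{1,\dots,n\}$ into $K$ nonempty blocks. For a Borel set $\Omega\subset\mathcal M$ put
\[
\Delta:=\inf_{\bQ\in\Omega}D_\varphi(\bQ,\bP_n),\qquad\widehat\Delta:=-\frac1{rn}\log\Pi[\bxi_n\in\Omega],
\]
and assume $\Delta<\infty$.

(a) One always has $\widehat\Delta\ge\Delta-\big(1+\log^+(r\Delta)\big)/r$.

(b) Let $\mathcal B:=\{\bQ\in\mathcal M:D_\varphi(\bQ,\bP_n)\le2/r\}$, $\rho\in\,]0,1]$ and $C_0\ge0$. Suppose that $\Omega$ is a union of convex sets, each containing a set $(1-\rho)\bQ_0+\rho\mathcal B$ with $\bQ_0\in\mathcal M$ and $D_\varphi(\bQ_0,\bP_n)\le C_0$. Then
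\[
\widehat\Delta\le\Delta+\big(C_0+\log(2r/\rho)\big)/r .
\]
\end{theorem}

The proof is in Appendix~E. The order $(\log r)/r$ cannot be improved for these weights. Indeed, for $\varphi(t)=(t-1)^2/2$, $n=K=2$ and $\Omega=[1,\infty[^2$, the Gaussian tail gives $\widehat\Delta-\Delta\sim(\log r)/(2r)$.

\section{Finding the distribution of the weights}\label{s:weights}

We say that $\mu$ \emph{touches} $M$ on a set $U\subset J$ if $L_\mu\le M$ on $J$ and $L_\mu=M$ on $U$. The following lemma, proved in Appendix~B, links the Hankel condition with probability.

\begin{lemma}\label{lem:touch}
(a) For finite $K$, a continuous function $M$ is $K$-positive if and only if it is touched by some measure on every set of at most $K$ points of $J$.

(b) $M$ is $\infty$-positive if and only if it is $K$-positive for all finite $K$.
\end{lemma}

Part (b) is a form of Widder's theorem \cite{Wid}, and the proof of (a) uses classical Chebyshev-system arguments \cite{KS}. Hankel criteria of finite order go back to Karlin \cite{Kar}; a distributional version appears in \cite{BG} in connection with positivity preservers.

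Let $c\in\cJ_K(\varphi)$. We use the following schemes.

\smallskip\noindent\textbf{(W1)} If $c=\infty$, take i.i.d.\ weights with law $\zeta_r$, where $r:=s_n/n$. Put $\delta_n:=1/r$.

\smallskip\noindent If $c<\infty$, let $\theta:=c$ for $c>0$ and $\theta:=s_n/n$ for $c=0$. Passing to an equivalent speed, we may assume $s_n=n\theta$. Put $\delta_n:=s_n^{-1/3}$ and
\begin{equation}\label{eq:W}
W_{n,i}:=\frac1\theta\Big(V_i+\frac{\Gamma_i^+}{\lambda_+}+\frac{\Gamma_i^-}{\lambda_-}\Big).
\end{equation}
Here $1/{\pm\infty}:=0$. The $\Gamma_i^\pm$ are Gamma variables with shape $1/n$ and rate $1$, independent of each other and of the $V_i$, which are chosen as follows.

\smallskip\noindent\textbf{(W2)} If $K=\infty$, the $V_i$ are i.i.d.\ with Laplace transform $e^{\theta\psi}$ on $J$.

\smallskip\noindent\textbf{(W3)} If $K<\infty$, fix a dense sequence $(u^{(j)})_{j\ge1}$ in $J^K$, and let $\mu_j$ touch $e^{\theta\psi}$ at the coordinates of $u^{(j)}$. Each $\mu_j$ has mass at most $1$. The law of $(V_1,\dots,V_n)$ is $\sum_j2^{-j}\mu_j^{\otimes n}$, with the missing mass placed at $(\theta,\dots,\theta)$.

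\smallskip\noindent\textbf{(W4)} For unit mass, draw (W1) or (W2) until the mean $\overline W$ of the weights satisfies $|\overline W-1|\le\delta_n$. Then divide all weights by $\overline W$.

\smallskip
If $\psi'(J)=\,]a,b[$, the proof shows that the Gamma terms can be omitted. Then (W2) with $c=1$ is the scheme of \cite{BS1}, and the acceptance step in (W4) is the only change needed on the simplex. For (W2) the acceptance probability tends to $1$, by Chebyshev's inequality.

\section{Explicitly solved cases}\label{s:cases}

\subsection{Case 1: power divergences}
Let $\varphi_\gamma$ be the power generators of \cite{BS1}. For $\gamma\notin\,]1,2[$, the infinitely divisible laws given there show that $\cJ_K=[0,\infty]$. For $\gamma\in\,]1,2[$ it is conjectured in \cite[Case~6c]{BS1} that no representing law exists. That statement is the known gap in the scale of power variance functions \cite{BE,Jor}. We obtain the stronger conclusion
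\[
\cJ_2(\varphi_\gamma)=\{\infty\},\qquad1<\gamma<2 .
\]
So no weights at all realize $\varphi_\gamma$ at a speed $O(n)$, even for two categories, while Theorem~\ref{th:all} and the schemes (W1), (W4) do apply.

To see this, note that $\lambda_-=-1/(\gamma-1)$ and $\psi'(z)=(1+(\gamma-1)z)^{1/(\gamma-1)}$. If $M=e^{c\psi}$ were $2$-positive, then $M''M''''\ge(M''')^2$, so $\log M''$ would be convex on $J$. But $M''=(c\psi''+c^2\psi'^2)M\to0$ as $z\downarrow\lambda_-$, and a convex function cannot tend to $-\infty$ at a finite endpoint.

For every $\gamma>1$, the conjugate of $\varphi_\gamma^+$ is constant on a half-line and hence not analytic on $J=\R$. Thus nonnegative weights produce, for example, Pearson's divergence on all simplices if and only if $s_n/n\to\infty$.

\subsection{Case 2: total variation}
For $\varphi(t)=|t-1|$ we have $\psi(z)=z$ on $J=\,]-1,1[$, so $\cJ_\infty=[0,\infty]$. This generator is not representable, since the only candidate law is the point mass at $1$. Nevertheless, the i.i.d.\ weights $1+\Gamma_i^+-\Gamma_i^-$ realize it at speed $n$ in all dimensions.

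\subsection{Case 3: two-point generators}
Let $e^{\psi(z)}=pe^{z_1z}+(1-p)e^{z_2z}$, as in \cite[Case~9]{BS1}, and let $M=e^{c\psi}$. The leading minor of order $k+1$ of $(M^{(i+j)}/M)_{i,j\ge0}$ equals
\[
\prod_{j=1}^k\big(j\,(c-j+1)\,\psi''(z)\big)^{k+1-j}.
\]
For integers $c\ge k$ this is the product of the squared norms of the monic Krawtchouk polynomials \cite{Sze}. It extends to all $c$ because both sides are polynomials in $c$. For non-integer $c$ none of these minors vanishes, and those with $k\le K$ are all positive exactly when $c>K-1$. Therefore
\[
\cJ_K=\{1,2,\dots\}\cup[K-1,\infty],\qquad\cJ_\infty=\{1,2,\dots\}\cup\{\infty\}.
\]
In particular, the criterion of Theorem~\ref{th:main} becomes strictly stronger with each increase of $K$. The same sets of exponents occur for Hadamard powers of positive matrices \cite{FH}.

\subsection{Case 4: the Jensen--Shannon divergence}
Here $\psi(z)=-\log(2-e^z)$, and the weights are geometric with $\Pi[W=j]=2^{-j-1}$, $j\ge0$. On the simplex, \cite[Case~7]{BS1} gives bounds for the minimum. By (W4), for every relatively regular Borel set $\Omega\subset\mathbb S^K$,
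\[
-\lim_n\frac1n\log\Pi\big[\,|\overline W-1|\le n^{-1/3},\ \bxi_n/\overline W\in\Omega\,\big]=D(\Omega).
\]

\section{Concluding remarks}

Every $\varphi$-divergence can be minimized over every set through a hitting probability. If the limit relation is required on all continuity sets, then Theorem~\ref{th:main} gives the exact obstruction, in each dimension and at each speed. We have not classified unit-mass schemes in a single fixed dimension. Also, our results concern the hitting probabilities themselves. These are typically exponentially small, and we make no claim about the cost of estimating them.

\appendices

\section{Proofs --- Part 1}

\begin{lemma}\label{lem:chern}
Let $E_n$ be events such that, for all $z\in J^K$,
\[
\limsup_ns_n^{-1}\log\E\big[e^{s_n\langle z,\bxi_n\rangle}\mathbf 1_{E_n}\big]\le\sum_kp_k\psi(z_k).
\]
Then $\limsup_ns_n^{-1}\log\Pi[\bxi_n\in F,\,E_n]\le-D(F)$ for all closed $F$.
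\end{lemma}

\noindent\textbf{Proof.} Let $0<y<D(F)$. The open half-spaces $\{\bQ:\langle z,\bQ\rangle-\sum_kp_k\psi(z_k)>y\}$, $z\in J^K$, cover $F$. By Markov's inequality, each is hit on $E_n$ with probability at most $e^{-s_n(y-o(1))}$. Finitely many of them suffice, since those for small positive and negative multiples of the unit vectors cover the complement of a compact cube. $\blacksquare$

\begin{lemma}\label{lem:lap}
As $r\to\infty$:
(a) if $t_r\to t$ within $dom\,\varphi$, then $\zeta_r[\,|y-t_r|\le1/r\,]\ge e^{-r(\varphi(t)+o(1))}$;
(b) $\psi_r(z):=r^{-1}\log L_{\zeta_r}(rz)\to\psi(z)$ for $z\in J$.
\end{lemma}

\noindent\textbf{Proof.} For large $r$, the interval in (a) meets $dom\,\varphi$ in length at least $1/r$, and $\varphi$ tends to $\varphi(t)$ uniformly there. So the integral of $e^{-r\varphi}$ over it is at least $e^{-r(\varphi(t)+o(1))}$. Taking $t=1$ and using $\int e^{-r\varphi}\le\int e^{-\varphi}<\infty$ gives $\int e^{-r\varphi}=e^{o(r)}$. This proves (a), and hence $\liminf\psi_r(z)\ge\psi(z)$. The reverse inequality follows from
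\[
\int e^{r(zy-\varphi(y))}dy\le e^{(r-1)\psi(z)}\int e^{zy-\varphi(y)}dy,
\]
where the last integral is finite for $z\in J$. $\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{th:all}.} Let $N_k$ and $Z_k$ count the indices in block $k$ with $B_i=r-1$ and with $B_i=0$, respectively. The sum of the $B_i$ over this block is $rN_k-n_k+Z_k$. Let $E_n$ be the event that all $K$ of these sums vanish.

\emph{Upper bound.} Outside $E_n$, the condition $\|\bxi_n\|\le\sqrt n$ forces $r\sum_{i\le n}|Y_i|\ge n^2/2$. Take $\tau>0$ with $\pm\tau\in J$. By Lemma~\ref{lem:lap}(b), $\E e^{\tau r|Y|}\le e^{Cr}$ for a constant $C$. So this event has probability at most $e^{-\tau n^2/2+Crn}$, which is negligible at speed $n$.

Conditioning on the $B_i$ gives, for $z\in J^K$,
\[
\E\big[e^{n\langle z,\bxi_n\rangle}\mathbf 1_{E_n}\big]\le\prod_k\E\,e^{(n_k-Z_k)\psi_r(z_k)} .
\]
Each $Z_k$ is binomial with parameters $n_k$ and $1/n$, so $\E e^{xZ_k}\le\exp(e^x)$ for all $x$. Hence Lemma~\ref{lem:chern} applies. For (b), use it with $F=cl\,\Omega$. For (a), use it with the closed $\eps$-neighbourhood of $\Omega$ and let $\eps\downarrow0$.

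\emph{Lower bound.} Let $D_\varphi(\bQ,\bP)<\infty$ and $t_k:=q_k/p_k$. Write $n_k=rm_k+l_k$ with $0\le l_k<r$. Consider three requirements on block $k$.
\begin{itemize}
\item $Z_k=l_k$. This has probability at least $n^{-r}/4=e^{-o(n)}$.
\item $N_k=m_k$. Given the first requirement, $N_k$ is binomial with the integer mean $m_k$, which is its mode. So the conditional probability is at least $1/(n+1)$.
\item All $m_k$ relevant $Y_i$ lie within $1/r$ of $t_k$. By Lemma~\ref{lem:lap}(a), the conditional probability is at least $e^{-n(p_k\varphi(t_k)+o(1))}$.
\end{itemize}
The blocks are independent. If all requirements are met, then $E_n$ holds and $\|\bxi_n-\bQ\|=O(n^{-1/2}+\|\bP_n-\bP\|)$. Now optimize over $\bQ\in cl\,\Omega$ for (a), and over $\bQ\in int\,\Omega$ for (b). The last assertion of (a) follows from the continuity of $D_\varphi(\cdot,\bP)$ on $\mathcal R$. $\blacksquare$

\section{Proofs --- Part 2}

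We use the following standard consequence of tightness and uniform integrability.

\smallskip\noindent(C) If $\limsup_jL_{\mu_j}<\infty$ on a dense subset of $J$, then a subsequence of $(\mu_j)$ converges weakly to a finite measure $\mu$, and along it $L_{\mu_j}\to L_\mu$ on $J$.

\medskip\noindent\textbf{Proof of Lemma \ref{lem:touch}.} For a finite sum $f(x)=\sum_za_ze^{zx}$ with exponents in $J$, put $M[f]:=\sum_za_zM(z)$. We show that both properties in (a) are equivalent to
\begin{equation}\label{eq:dual}
M[f]\ge0\quad\text{whenever $f\ge0$ on $\R$ and at most $K$ coefficients of $f$ are negative.}
\end{equation}
For finite sets $U\subset Z\subset J$ with $|U|\le K$, let $\mathcal C(Z,U)$ be the cone of those $f\ge0$ which have exponents in $Z$ and satisfy $a_z\ge0$ for $z\notin U$.

\emph{Touching is equivalent to \eqref{eq:dual}.} If $\mu$ touches $M$ on $U$, then $M[f]\ge\int f\,d\mu\ge0$ for $f\in\mathcal C(Z,U)$. Conversely, assume \eqref{eq:dual}. Consider the convex cone of vectors $(L_\mu(z)+y_z)_{z\in Z}$, where $\mu$ is finitely supported, $y\ge0$, and $y=0$ on $U$. Its dual cone is $\mathcal C(Z,U)$, so $(M(z))_{z\in Z}$ lies in its closure. Let $Z$ increase to a dense set and apply (C). The limit measure touches $M$ on $U$.

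Both \eqref{eq:dual} and $K$-positivity are preserved by mollification, on a smaller interval, and by locally uniform limits. To prove their equivalence we may therefore assume that $M$ is smooth. For $k\le K$ and real $x_1,\dots,x_k$ put $R(x):=\prod_{i\le k}(x-x_i)^2$. Factoring into quadratics shows that every nonnegative polynomial of degree at most $2K$ is a nonnegative combination of such $R$.

\emph{\eqref{eq:dual} implies $K$-positivity.} The function $f_h(x):=h^{-2k}e^{zx}\prod_i(e^{h(x-x_i)}-1)^2$ is nonnegative, and its $2k+1$ coefficients alternate in sign. Hence $M[f_h]\ge0$. As $h\downarrow0$, $M[f_h]\to R(\frac d{dz})M(z)$.

\emph{$K$-positivity implies \eqref{eq:dual}.} The cone $\mathcal C(Z,U)$ is closed and pointed, so it suffices to treat $f$ on an extreme ray. Let $f$ have $q$ nonzero terms. Its real zeros have even multiplicities, with sum $2k$, say. Descartes' rule gives $2k\le\min(q-1,2K)$.

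Suppose $2k<q-1$. Then some $f_1$, built from the same exponentials and not proportional to $f$, vanishes at these zeros to at least the same orders. The ratio $f_1/f$ is bounded on $\R$. So $f\pm\eps f_1\in\mathcal C(Z,U)$ for small $\eps$, which contradicts extremality.

Thus $f$ has exponents $z_0<\dots<z_{2k}$, and $a_{z_{2k}}>0$. Let $R$ be the monic polynomial with the same zeros as $f$. A nonzero solution of $R(\frac d{dz})M_0=0$ has fewer than $2k$ real zeros. Hence some solution $M_0$ agrees with $M$ at $z_0,\dots,z_{2k-1}$. Now $M_0$ is a combination of functions $z^je^{x_iz}$ for which $f^{(j)}(x_i)=0$, so $M_0[f]=0$. With $y:=M-M_0$ we get $M[f]=a_{z_{2k}}y(z_{2k})$.

If $y(z_{2k})<0$, then $y$ has $2k$ zeros followed by a negative value. By the mean value theorem, $(\frac d{dz}-x_1)y=e^{x_1z}(e^{-x_1z}y)'$ has $2k-1$ zeros followed by a negative value. After $2k$ such steps, $R(\frac d{dz})M=R(\frac d{dz})y$ takes a negative value, a contradiction. This proves (a).

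For (b), let the set $U$ increase to a dense set and apply (a) and (C). The converse is immediate from (a). $\blacksquare$

\section{Proofs --- Part 3}

We prove sufficiency in Theorems~\ref{th:main} and~\ref{th:simplex}.

\medskip\noindent\emph{Upper bound.} For (W1), combine Lemmas~\ref{lem:chern} and~\ref{lem:lap}(b). For (W2) and (W3), use $L_{\mu_j}\le e^{\theta\psi}$ and $z\le\psi(z)$ to get, for $z\in J^K$,
\[
\E e^{s_n\langle z,\bxi_n\rangle}\le2\exp\Big(\theta\sum_kn_k\psi(z_k)\Big)\prod_{k,\pm}\Big(1-\frac{z_k}{\lambda_\pm}\Big)^{-n_k/n}.
\]
Lemma~\ref{lem:chern} then gives (U).

\medskip\noindent\emph{Lower bound.} Let $O$ be open in $\R^K$ or in $\mathbb H^K$. Moving a point of $O$ slightly towards $\bP$ does not increase its divergence, and $\varphi$ is continuous on $]a,b[$. So $D(O)$ is approached by points $\bQ\in O$ for which all $t_k:=q_k/p_k$ lie in $]a,b[\,\setminus\{1\}$. We consider only such points.

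For (W1) and (W2) we claim the following. If $m/n\to p>0$ and $t_n\to t\in\,]a,b[\,\setminus\{1\}$, then
\begin{equation}\label{eq:block}
\Pi\Big[\,\Big|\frac1m\sum_{i\le m}W_{n,i}-t_n\Big|\le\delta_n\Big]\ge e^{-s_n(p\varphi(t)+o(1))}.
\end{equation}
By independence of the blocks, this implies (L). For (W1) it follows by applying Lemma~\ref{lem:lap}(a) to each weight.

Now let $c<\infty$ and put $\sigma:=m\theta\sim ps_n$. Since $(e^{\theta\psi})''''\ge0$ as a distribution, $\psi\in C^2(J)$. We need three estimates.

(i) Let $\mu$ touch $e^{\theta\psi}$ at $u_n$, where $u_n\to u\in J$. The probability measure $e^{u_nx-\theta\psi(u_n)}\mu(dx)$ has mean $\theta\psi'(u_n)$ and variance at most $\theta\psi''(u_n)$. Since $\sigma\delta_n^2\to\infty$, Chebyshev's inequality and a change of measure give
\[
\mu^{\otimes m}\Big[\,\Big|\frac1\sigma\sum_ix_i-\psi'(u_n)\Big|\le\frac{\delta_n}3\Big]\ge e^{-\sigma(\varphi(\psi'(u))+o(1))}.
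\]
Here we used $\varphi(\psi'(u))=u\psi'(u)-\psi(u)$.

(ii) The sums $G^\pm:=\sum_{i\le m}\Gamma_i^\pm$ are Gamma variables with shape $m/n\to p$. Put $h(x):=\lambda_+x$ for $x>0$, $h(x):=\lambda_-x$ for $x<0$, and $h(0):=0$. If $x_n\to x\ne0$, or $x_n\equiv x=0$, then
\[
\Pi\Big[\,\Big|\frac1\sigma\Big(\frac{G^+}{\lambda_+}+\frac{G^-}{\lambda_-}\Big)-x_n\Big|\le\frac{2\delta_n}3\Big]\ge e^{-\sigma(h(x)+o(1))}.
\]
Indeed, $|G^\pm/\lambda_\pm|\le\sigma\delta_n/3$ with probability tending to $1$. If $x>0$ and $\lambda_+<\infty$, the density of $G^+$ is $e^{-\sigma(\lambda_+x+o(1))}$ on the relevant interval, whose length tends to infinity. The case $x<0$ is symmetric.

(iii) For $t\in\,]a,b[$ and $\eta>0$ one can write $t=\psi'(u)+x$ with $u\in J$ and
\[
\varphi(\psi'(u))+h(x)\le\varphi(t)+\eta .
\]
If $t\in\psi'(J)$, take $x=0$. Otherwise suppose, say, that $t>\psi'$ on $J$. Then $\lambda_+<\infty$, since otherwise $\varphi(t')\ge\sup_{u>0}u(t'-t)=\infty$ for all $t'>t$. For $u\ge0$ the left-hand side equals
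\[
ut-\psi(u)+(\lambda_+-u)(t-\psi'(u))\le\varphi(t)+(\lambda_+-u)(t-1),
\]
so it suffices to take $u$ near $\lambda_+$.

For (W2), choose $u$ and $x$ by (iii). If $x\ne0$, take $u_n=u$ and $x_n=t_n-\psi'(u)$. If $x=0$, then $\psi'(u)\ne\psi'(0)$, so $\psi$ is the cumulant generating function of a nondegenerate law, up to the factor $\theta$. Hence $\psi''>0$, and we can solve $\psi'(u_n)=t_n$ with $u_n\to u$. In both cases (i) and (ii) give \eqref{eq:block}.

For (W3), choose $u_k$ and $x_k$ by (iii) for each $t_k$. Take $u^{(j)}$ so close to $(u_k)_k$ that the point with coordinates $p_k(\psi'(u_k^{(j)})+x_k)$ lies in $O$, and that each $\varphi(\psi'(u_k))$ changes by less than $\eta$. Apply (i) and (ii) in every block to the component $2^{-j}\mu_j^{\otimes n}$. This gives (L).

\medskip\noindent\emph{Unit mass.} Let $A_n:=\{|\overline W-1|\le\delta_n\}$, and let $\bQ\in O\subset\mathbb H^K$ be as above. Apply \eqref{eq:block} in block $k$ with $t_n=nq_k/n_k$. On the resulting event, $A_n$ holds and $\|\bxi_n-\bQ\|\le\delta_n$. Hence
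\[
\liminf_ns_n^{-1}\log\Pi[A_n,\ \bxi_n/\overline W\in O]\ge-D(O).
\]
Taking $O=\mathbb H^K$ shows that $\Pi[A_n]=e^{-o(s_n)}$, so conditioning on $A_n$ does not affect the rates.

For closed $F\subset\mathbb H^K$ and $\eps\in\,]0,1[$, the event $A_n\cap\{\bxi_n/\overline W\in F\}$ implies, for large $n$, that $\bxi_n$ lies in the closed set $\{y\bQ:|y-1|\le\eps,\ \bQ\in F\}$. These sets decrease to $F$ as $\eps\downarrow0$, which gives (U) for (W4).

\medskip\noindent\emph{Signs.} Let $a\ge0$. Then $\zeta_r$ lives on $[0,\infty[$. Moreover $\lambda_-=-\infty$ and $\psi\le0$ on $]-\infty,0]$. So every $\mu$ with $L_\mu\le e^{\theta\psi}$ lives on $[0,\infty[$, and the term $\Gamma_i^-$ is absent from \eqref{eq:W}. $\blacksquare$

\section{Proofs --- Part 4}

The idea behind necessity is to probe the weights with a few small blocks. Their sums behave like samples from the empirical law of all the weights, apart from a few extreme values. The upper bound forces the Laplace transform of that law to lie below $e^{c\psi}$, and the lower bound forces it to touch.

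Let $N=N_n\to\infty$. For quantities $A\ge0$ depending on $\eps$ and $n$, write $A\preceq x$ if
\[
\limsup_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \frac1{\eps N}\log A\le x ,
\]
and define $A\succeq x$ in the same way with lower limits.

\begin{lemma}\label{lem:core}
Let $\chi$ be lower semicontinuous and convex, with $\chi(0)=0$ and $0\in J':=int(dom\,\chi)$. For each $n$ let $V_1,\dots,V_N$ be exchangeable. Fix $d\ge1$. For $z\in(dom\,\chi)^d$ and $\pi\in\,]0,\infty[^d$ put
\[
\chi_\pi(z):=\sum_k\pi_k\chi(z_k),\qquad Y_{z,\pi}:=\sum_kz_k\sum_{i\in A_k}V_i ,
\]
where $A_1,\dots,A_d$ are any disjoint index sets with $|A_k|\sim\eps\pi_kN$. Assume:

(H1) $\Pi[Y_{z,\pi}\ge y\eps N]\preceq\chi_\pi(z)-y$ for all $z$, $\pi$ and $y\in\R$;

(H2) for one particular $u\in(dom\,\chi)^d$, one $\pi$ with $\sum_k\pi_k=1$ and one $T\in\R$, we have $\Pi[Y_{u,\pi}>(T-\eta)\eps N]\succeq\chi_\pi(u)-T$ for all $\eta>0$.

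\noindent Then some probability measure touches $e^\chi$ at all those $u_k$ which lie in $J'$.
\end{lemma}

\noindent\textbf{Proof.} \emph{Step 1: truncated moments.} For every constant $C$,
\begin{equation}\label{eq:trunc}
\E\exp\big(\min(Y_{z,\pi},C\eps N)\big)\preceq\chi_\pi(z).
\end{equation}
Values of $Y_{z,\pi}/(\eps N)$ below $\chi_\pi(z)$ contribute at most the stated amount. For the others, cut the range up to $C$ into short intervals and apply (H1) at their left endpoints and at $C$.

\emph{Step 2: the empirical law.} Let $\nu_V:=\frac1N\sum_i\delta_{V_i}$. Let $\cN$ be the set of probability measures $\nu$ with $L_\nu\le e^\chi$ on $J'$. It contains the point mass at any subgradient of $\chi$ at $0$. By Fatou's lemma the inequality extends to $dom\,\chi$.

Fix a dense sequence in $J'$. Let $\cN_j$ be the set of probability measures $\nu$ such that
\[
\int\min(e^{zx},j)\,\nu(dx)\le e^{\chi(z)}+1/j
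\]
for the first $j$ terms $z$ of this sequence. Using one positive and one negative $z$, we see that any sequence $\nu_j\in\cN_j$ with $j\to\infty$ is tight. By monotone convergence, its limit points lie in $\cN$.

We claim that for each $j$ there is $\alpha_j>0$ such that, for large $n$,
\begin{equation}\label{eq:bulk}
\Pi[\nu_V\notin\cN_j]\le e^{-\alpha_jN}.
\end{equation}
Fix $z$, and put $f(x):=\min(e^{zx},j)$ and $m:=\lfloor\eps N\rfloor$. Given $\nu_V$, the $V_i$ are drawn without replacement. So for $i\le m$, the conditional mean of $f(V_i)$ given the earlier draws is at least $\int f\,d\nu_V-\eps j$. For small $\eps$ this yields
\[
\Pi\Big[\int f\,d\nu_V>e^{\chi(z)}+\frac1j\Big]\Big(e^{\chi(z)}+\frac1j-\eps j\Big)^m\le\E\prod_{i\le m}f(V_i)\le\E\exp\min\Big(z\sum_{i\le m}V_i,\ \eps N\log j\Big).
\]
The right-hand side is $\preceq\chi(z)$, by \eqref{eq:trunc} applied to $(z,0,\dots,0)$. Fixing a sufficiently small $\eps$ proves \eqref{eq:bulk}.

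\emph{Step 3: touching.} Take $u,\pi,T$ from (H2). Put $|A_k|=\lfloor\eps\pi_kN\rfloor$, $Y:=Y_{u,\pi}$ and
\[
\Lambda:=\chi_\pi(u),\qquad\Lambda^*:=\sup_{\nu\in\cN}\sum_k\pi_k\log L_\nu(u_k)\le\Lambda .
\]
We show that $\Lambda^*=\Lambda$. Fix $\delta,\eta\in\,]0,1[$. A \emph{selection} $S$ is a choice of subsets $S_k\subset A_k$ with $|S_k|=\lceil\delta|A_k|\rceil$. The number of selections is $\preceq H(\delta)$, where $H$ is the binary entropy.

Let $G$ be the event that $u_k\sum_{i\in S_k}V_i\le C\eps N$ for all $k$ and all selections. By (H1) and a union bound, we can fix $C>0$ so large that $\Pi[G^c]\preceq\Lambda-T-1$. Put
\[
\ell:=\frac{2C}{\delta\min_k\pi_k},\qquad f_k(x):=\min(e^{u_kx},e^\ell),\qquad\Phi(\nu):=\sum_k\pi_k\log\int f_k\,d\nu .
\]
The functional $\Phi$ is weakly continuous and at most $\Lambda^*$ on $\cN$. By Step~2 we can fix $j$ such that $\Phi\le\Lambda^*+\eta$ on $\cN_j$. Let $G':=G\cap\{\nu_V\in\cN_j\}$. By \eqref{eq:bulk} and the choice of $C$, the complement of $G'$ is negligible compared with the event in (H2). Hence
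\begin{equation}\label{eq:low}
\E[e^Y\mathbf 1_{G'}]\succeq\Lambda-\eta .
\end{equation}

For an upper bound, consider the selection which takes the largest values of $u_kV_i$ in each $A_k$. On $G$, all unselected values are at most $C\eps N/|S_k|$, which is at most $\ell$ for large $n$. Let $Y_S$ denote the part of $Y$ coming from a selection $S$. Then
\[
e^Y\mathbf 1_G\le\sum_Se^{\min(Y_S,\,dC\eps N)}\prod_k\prod_{i\in A_k\setminus S_k}f_k(V_i).
\]
In each term, condition on $\nu_V$ and on the selected variables. The other variables are drawn without replacement, and at least $(1-\eps)N$ values remain at each draw. So each $f_k(V_i)$ has conditional mean at most $(1-\eps)^{-1}\int f_k\,d\nu_V$. As the $f_k$ are bounded, on $\{\nu_V\in\cN_j\}$ the double product has conditional mean at most
\[
(1-\eps)^{-\eps N}\exp\big((1-\delta)\eps N(\Lambda^*+\eta)+O(1)\big).
\]
By exchangeability, all $Y_S$ have the law of $Y_{u,\delta\pi}$. So \eqref{eq:trunc} gives
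\[
\E[e^Y\mathbf 1_{G'}]\preceq H(\delta)+\delta\Lambda+(1-\delta)(\Lambda^*+\eta).
\]
Comparing with \eqref{eq:low} and letting $\delta,\eta\downarrow0$ yields $\Lambda\le\Lambda^*$.

Since $L_\nu(u_k)\le e^{\chi(u_k)}$ for each $k$, a maximizing sequence in $\cN$ satisfies $L_\nu(u_k)\to e^{\chi(u_k)}$ for each $k$. An application of (C) finishes the proof. $\blacksquare$

\medskip\noindent\textbf{Proof of necessity.} We treat two situations together:
\begin{itemize}
\item[(A)] the scheme realizes $\varphi$ in one finite dimension $K$; here $g(x)=x$ and $\kappa=1$;
\item[(B)] the hypothesis of Proposition~\ref{pr:g} holds.
\end{itemize}
Situation (A) and Lemma~\ref{lem:touch}(b) give necessity in Theorem~\ref{th:main}. Situation (B) with $g(x)=x$ gives necessity in Theorem~\ref{th:simplex}. We may assume $c<\infty$.

\emph{Symmetrization.} Permute the weights uniformly at random. Each hitting probability becomes an average over all partitions with the given block sizes. It lies between the values for a minimizing and a maximizing partition, and these form labellings with the same $\bP$. So we may assume that the weights are exchangeable.

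\emph{Tilting.} In (B) put $u_0:=0$ and $t_0:=1$, and leave the law unchanged. In (A) take any $u_0\in J$ and $t_0\in\partial\psi(u_0)$, and replace $\Pi$ by the exchangeable probability measure proportional to
\[
\mathbf 1_{\{|\overline W-t_0|\le1\}}\,e^{s_nu_0\overline W}\,\Pi .
\]
Note that $\overline W$ is the sum of the coordinates of $\bxi_n$. In both situations let
\[
\widehat\varphi(t):=\varphi(t)-u_0t+\psi(u_0)\ge0,\qquad\widehat\psi(z):=\widehat\varphi^*(z)=\psi(u_0+z)-\psi(u_0),
\]
so that $\widehat\varphi(t_0)=0$.

In (A), cut the bounded range of $\overline W$ into short closed intervals and apply (U). Before normalization, the mass of $\{\bxi_n\in F\}$ for closed $F$ is then at most $\exp(s_n(\psi(u_0)-\inf_FD_{\widehat\varphi}(\cdot,\bP)+o(1)))$. By (L), every neighbourhood of a point $\bQ$ with $|\sum_kq_k-t_0|<1$ has mass at least $\exp(s_n(\psi(u_0)-D_{\widehat\varphi}(\bQ,\bP)-o(1)))$. Taking $\bQ=t_0\bP$ shows that the normalizing constant is $e^{s_n(\psi(u_0)+o(1))}$. So the new law satisfies the upper bound with rate $D_{\widehat\varphi}$, and the lower bound at all such points $\bQ$.

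\emph{Grouping.} If $c>0$, put $\beta:=c$ and $v:=1$. If $c=0$, take any $\beta>0$ and put $v:=\lfloor\beta n/s_n\rfloor$. In both cases $N:=\lfloor n/v\rfloor\to\infty$ and $s_n\sim\beta N$. Form $N$ disjoint groups of $v$ indices. With $\theta:=\beta\kappa$, let $V_i$ be $\theta N/n$ times the sum of the weights in group $i$. The $V_i$ are exchangeable. We apply Lemma~\ref{lem:core} with $\chi:=\theta\widehat\psi$ and $d:=K-1$; in (B), the dimension $K\ge3$ is arbitrary.

Sets $A_1,\dots,A_d$ of groups, together with one block containing all other indices, form a labelling in dimension $K$. It has $p_k=\eps\pi_k$ for $k\le d$, and
\[
Y_{z,\pi}=\theta N\sum_{k\le d}z_k\xi_{n,k}.
\]

\emph{Verification of (H1).} On the closed half-space $\{\sum_{k\le d}z_kq_k\ge y\eps/\theta\}$, Fenchel's inequality gives
\[
D_{\widehat\varphi}(\bQ,\bP)\ge\eps\,(y-\chi_\pi(z))/\theta .
\]
For $x\ge0$, the ratio $s_ng(\eps x/\theta)/(\eps N)$ tends to $x$ as $n\to\infty$ and then $\eps\downarrow0$. So the upper bound yields (H1), which is trivial for $y<\chi_\pi(z)$.

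\emph{Verification of (H2).} Let $t_k\in\partial\widehat\psi(u_k)$, $\sum_k\pi_k=1$, and
\[
T:=\theta\sum_k\pi_ku_kt_k,\qquad\bQ:=\big(\eps\pi_1t_1,\dots,\eps\pi_dt_d,(1-\eps)t_0\big).
\]
Then $D_{\widehat\varphi}(\bQ,\bP)=\eps(T-\chi_\pi(u))/\theta$, and $\bQ$ lies in the open half-space which defines the event in (H2). So (H2) holds whenever the lower bound is available at $\bQ$.

In (A) this is the case for small $\eps$, for arbitrary $u_1,\dots,u_d\in J-u_0$ and $\pi_k=1/d$. Let $\nu$ be the measure provided by Lemma~\ref{lem:core}. Then $e^{\theta\psi(u_0)-u_0x}\nu(dx)$ touches $e^{\theta\psi}$ at $u_0,u_0+u_1,\dots,u_0+u_d$. These are $K$ arbitrary points of $J$, so $e^{\theta\psi}$ is $K$-positive by Lemma~\ref{lem:touch}(a).

In (B) take arbitrary $u_1,\dots,u_{d-1}\in J$. Choose $\pi_1,\dots,\pi_{d-1}$ so small that the solution $t_d$ of $\sum_k\pi_kt_k=1$ lies in $]a,b[$, and take $u_d\in\partial\varphi(t_d)$. Then $\bQ\in\mathbb H^K$, so the lower bound is available also in the unit-mass case. Thus $e^{\theta\psi}$ is touched at any $d-1$ points. As $d$ is arbitrary, it is $\infty$-positive by Lemma~\ref{lem:touch}.

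Finally, $\theta=\kappa c$ if $c>0$, while $\theta>0$ is arbitrary if $c=0$. $\blacksquare$

\section{Proofs --- Part 5}

\noindent\textbf{Proof of Theorem \ref{th:error}.} Let $\mathbf W$ be the weight vector, $\mathbf 1:=(1,\dots,1)$ and $U(w):=\sum_i\varphi(w_i)$. Jensen's inequality gives $U(\mathbf W)\ge nD_\varphi(\bxi_n,\bP_n)$.

For $\lambda\in[0,1[$, convexity gives $U(\mathbf 1+(1-\lambda)(w-\mathbf 1))\le(1-\lambda)U(w)$. A change of variables on $\mathcal E$, whose dimension is at most $n$, then yields
\begin{equation}\label{eq:lc}
\E e^{\lambda rU(\mathbf W)}\le(1-\lambda)^{-n}.
\end{equation}
This is a standard estimate for log-concave densities; compare \cite{FMW}.

(a) If $r\Delta\le1$, the claim is trivial. Otherwise apply Markov's inequality to \eqref{eq:lc} with $1-\lambda=1/(r\Delta)$.

(b) Letting $\lambda\downarrow0$ in \eqref{eq:lc} gives $\E[rU(\mathbf W)]\le n$. So $S:=\{w\in\mathcal E:U(w)\le2n/r\}$ has probability at least $1/2$, and $\bxi_n\in\mathcal B$ on $S$.

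Let $\bQ\in\Omega$, and let $\bQ_0$ belong to a convex piece containing $\bQ$. Put
\[
\eps:=\frac\rho r,\qquad\bQ':=\frac{(1-1/r)\,\bQ+(1-\rho)\,\bQ_0/r}{1-\eps}.
\]
By convexity, $(1-\eps)\bQ'+\eps\mathcal B\subset\Omega$ and $D_\varphi(\bQ',\bP_n)\le D_\varphi(\bQ,\bP_n)+C_0/r$.

Let $w'\in\mathcal E$ have the value $nq_k'/n_k$ on block $k$, so that $U(w')=nD_\varphi(\bQ',\bP_n)$. Weight vectors in $(1-\eps)w'+\eps S$ give $\bxi_n\in\Omega$. Since $U((1-\eps)w'+\eps w)\le U(w')+U(w)$, a change of variables shows that
\[
\Pi[\bxi_n\in\Omega]\ge\tfrac12\,\eps^n\,e^{-rnD_\varphi(\bQ',\bP_n)} .
\]
Take logarithms and minimize over $\bQ\in\Omega$. $\blacksquare$

\end{document}
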